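# Universal Coding of Real-Valued Data: Gaussian Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of coding, and of estimating, a Gaussian location mixture whose mixing distribution is unknown. Earlier work concerns orders of magnitude. We obtain leading constants.

For sub-Gaussian mixing distributions on the line, with parameter $\sigma^2$, the minimax redundancy is equivalent to $\ln^2 n/(4\operatorname{arccosh}(1+\sigma^{-2}))$ if and only if $\sigma^2\ge 1/6$. Below this threshold it is larger, by less than 7%. For mixing distributions on a compact subset of $\mathbb R^d$ with nonempty interior, we give equivalents of the minimax redundancy and of the minimax Kullback–Leibler and Hellinger risks, together with an estimator that approaches both risks.

## I. Introduction

Every measurement carries noise. When the measured quantities come from an unknown population and the instrument adds a standard Gaussian error, the recorded values follow a Gaussian location mixture. This model underlies empirical Bayes methods, deconvolution and much of clustering. We ask how much is lost, in compressing or predicting such data, by not knowing the population.

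We begin with the criteria to be evaluated. We then define the classes of mixtures, recall what is known about them, and describe our results.

### A. Coding and estimation of real-valued data

Let $\Lambda$ be a class of densities on $\mathbb R^d$, and let $Y_1,\dots,Y_n$ be iid with density $f\in\Lambda$. Logarithms are natural, $D$ is the Kullback–Leibler divergence, and $h(f,g)=\|\sqrt f-\sqrt g\|_{L^2}$ is the Hellinger distance.

A density $Q$ on $(\mathbb R^d)^n$ can be used to encode the finely quantized sample, or to predict it sequentially. The best achievable excess loss is the *minimax redundancy*
$$R_n(\Lambda)=\inf_Q\sup_{f\in\Lambda}D(f^{\otimes n};Q).$$
If instead one density $\hat f$ is built from the whole sample, the criteria are the *minimax risks*
$$r_n^D(\Lambda)=\inf_{\hat f}\sup_{f\in\Lambda}\mathbb E\,D(f;\hat f),\qquad r_n^h(\Lambda)=\inf_{\hat f}\sup_{f\in\Lambda}\mathbb E\,h^2(f,\hat f).$$

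The *metric entropy* $\mathcal H_\epsilon(\Lambda)$ is the logarithm of the least number of Hellinger balls of radius $\epsilon$, centered in $\Lambda$, that cover $\Lambda$. Throughout, $\ell=\ln(1/\epsilon)$. The letter $A$ denotes a constant that does not depend on $n$, $\epsilon$ or the member of the class. It may change from line to line.

### B. Classes of Gaussian mixtures

Let $\phi$ be the standard Gaussian density, and let $f_G=\phi*G$ for a probability measure $G$.

**Definition 1.** For $C\ge1$ and $\sigma>0$, the *sub-Gaussian class* $\Lambda_{C,\sigma}$ consists of the densities $f_G$ on $\mathbb R$ such that
$$G(|\theta|>r)\le Ce^{-r^2/(2\sigma^2)}\quad\text{for all } r\ge0 .$$
For a compact set $K\subset\mathbb R^d$ with nonempty interior, the *bounded class* $\Lambda_K$ consists of the densities $f_G$ with $G(K)=1$.

Upper bounds of order $\ell^{d+1}$ on the entropy of such classes come from moment matching [4]–[6]. Lower bounds on the risk, based on Hermite expansions, are given in [7], [8]. Jia, Polyanskiy and Wu [10] expressed the batch and sequential minimax rates through the local and global Hellinger entropies, without computing these entropies.

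Recent work compares distances between mixtures [11], bounds the local entropy of convex hulls [12], and studies the Hellinger risk and minimax optimality of the nonparametric maximum likelihood estimator [13], [14]. We therefore claim no novelty for orders of magnitude. To our knowledge, however, no asymptotic equivalent of $\mathcal H_\epsilon$, $R_n$, $r_n^D$ or $r_n^h$ was known for these classes.

Our method comes from Bontemps [1], who studied sources on the integers with $P(k)\le Ce^{-\alpha k}$. After taking square roots, he truncated the coordinates and compared volumes, which gave $\mathcal H_\epsilon\sim\ell^2/\alpha$. A theorem of Haussler and Opper [2] then gave $R_n\sim\ln^2n/(4\alpha)$.

For mixtures, the square root does not produce a box. We cut the class into cells on which the Hellinger distance is controlled by a weighted norm, and we compare volumes of weighted balls of polynomials. The link between such volumes and potential theory is classical [16]–[18]. Sharp constants are also known for analytic densities under a fixed norm [15]. The additional difficulty here is that the norm depends on the unknown density, so the worst cell must be identified.

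Section II treats the entropy and the redundancy. When $\sigma^2\ge1/6$, the sub-Gaussian class turns out to obey the same formulas as an exponentially decreasing envelope class with exponent $\operatorname{arccosh}(1+\sigma^{-2})$. Section III gives the exact risks of bounded classes. Proofs of the lemmas that are not given in the text are in the Appendices.

## II. Minimax redundancy

Our first result is the following.

**Theorem 1.** *Let $C\ge1$, $\sigma>0$ and $\alpha=\operatorname{arccosh}(1+\sigma^{-2})$.*

1. *If $\sigma^2\ge1/6$, then*
$$R_n(\Lambda_{C,\sigma})\sim\frac{\ln^2n}{4\alpha}.$$
2. *If $\sigma^2<1/6$, then*
$$\frac1{4\alpha}<\liminf_n\frac{R_n(\Lambda_{C,\sigma})}{\ln^2n}\le\limsup_n\frac{R_n(\Lambda_{C,\sigma})}{\ln^2n}\le\frac1{4\operatorname{arccosh}(\sigma^{-2})}<\frac{1.07}{4\alpha}.$$

The threshold has a simple meaning. Removing mass from a Gaussian mixing distribution leaves less room for perturbations, but it also lowers $f_G$, which makes the remaining perturbations easier to detect. For $\sigma^2\ge1/6$ the trade never pays, and for $\sigma^2<1/6$ it does. We do not determine the exact constant in the second case.

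### A. From covering numbers to the redundancy

We use the following form of the bounds of [2], [3].

**Lemma 1.** *Suppose that $\Lambda$ is dominated by an integrable function and that $\mathcal H_\epsilon(\Lambda)=O(\ell^p)$ for some $p\ge1$. With $\epsilon_n=(\ln n)^p/\sqrt n$,*
$$(1-o(1))\,\mathcal H_{\epsilon_n}(\Lambda)-\ln2\le R_n(\Lambda)\le\mathcal H_{1/\sqrt n}(\Lambda)+O(\ln n).$$

*Proof.* Let $Aq$ dominate $\Lambda$, where $q$ is a density, and let $\epsilon=n^{-1/2}$. Replace each center $g$ of a minimal cover by $g'=(1-\epsilon^2)g+\epsilon^2q$. If $h(f,g)\le\epsilon$, then $h(f,g')\le3\epsilon$ and $f/g'\le An$. We have $D(f;g')\le(2+\ln\sup f/g')\,h^2(f,g')$ (see [3]). The uniform mixture of the $g'^{\otimes n}$ therefore gives the upper bound.

For the lower bound, choose $M=\exp\mathcal H_{\epsilon_n}$ densities at mutual distances larger than $\epsilon_n$. Any two of their $n$-fold products have affinity at most $e^{-n\epsilon_n^2/2}$. Maximum likelihood thus identifies the true one with error probability at most $Me^{-n\epsilon_n^2/2}=o(1)$. Since $R_n$ is at least the mutual information under the uniform prior, Fano's inequality concludes. ∎

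### B. The minimax redundancy of sub-Gaussian classes

**Proposition 1.** *If $\sigma^2\ge1/6$, then $\mathcal H_\epsilon(\Lambda_{C,\sigma})\sim\ell^2/\alpha$. If $\sigma^2<1/6$, then*
$$\frac1\alpha<\liminf_{\epsilon\to0}\frac{\mathcal H_\epsilon(\Lambda_{C,\sigma})}{\ell^2}\le\limsup_{\epsilon\to0}\frac{\mathcal H_\epsilon(\Lambda_{C,\sigma})}{\ell^2}\le\frac1{\operatorname{arccosh}(\sigma^{-2})}.$$

*Proof of Theorem 1.* Apply Lemma 1; the domination is provided by Lemma 2 below. The ratio $\operatorname{arccosh}(s+1)/\operatorname{arccosh}(s)$ decreases in $s$, and it is less than $1.07$ at $s=6$. ∎

*Proof of Proposition 1.* Lemmas 2–6 are proved in Appendix A. Put $b=1+\sigma^{-2}$, write $z=x+it$, and let
$$F_G(z)=\frac{f_G(z)}{\phi(z)}=\int e^{z\theta-\theta^2/2}\,dG(\theta).$$
This function is entire, and $|F_G(x+it)|\le F_G(x)$. For $R\ge2$, we call $\psi\in C^2[-R,R]$ *regular*, with constant $A_0$, if
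$$|\psi|\le A_0R^2,\qquad|\psi'|\le A_0R,\qquad0\le\psi''\le A_0R^2 .$$

**Lemma 2.** *For $f_G\in\Lambda_{C,\sigma}$ and real $x$,*
$$e^{-A(1+|x|)}\le F_G(x)\le A(1+|x|)e^{x^2/(2b)} .$$
*Moreover $\ln F_G$ is regular, with a constant independent of $G$ and $R$.*

The next lemma carries out the truncation and the comparison of volumes. Let $\mathbb D=\{|z|\le R\}$ and
$$J_\psi(w)=\frac1{2\pi}\iint\Big(\tfrac12|\nabla w|^2+w\,\psi''(x)\Big)dx\,dt .$$

**Lemma 3.** *Let $\psi$ be regular with constant $A_0\ge1$. Let $w\ge0$ be $A_0R$-Lipschitz, with compact support in the interior of $\mathbb D$. Let $\mathcal E$ be a set of entire functions $F$, real on $\mathbb R$, such that*
$$|F|\le e^{A_0R^2}\ \text{on }2\mathbb D,\qquad|F(x+it)|\le R^{A_0}e^{\psi(x)}\ \text{on }\mathbb D .$$
*Then there is $\mathcal E_0\subset\mathcal E$ with*
$$\ln|\mathcal E_0|\le J_\psi(w)+O(R^3\ln R)$$
*such that each $F\in\mathcal E$ satisfies $|F-F_0|(x)\le e^{\psi(x)-w(x,0)}$ on $[-R,R]$ for some $F_0\in\mathcal E_0$. The implied constant depends only on $A_0$.*

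It remains to choose $w$. For a parameter $a>1/b$, define $\beta>0$ and $\gamma$ by
$$\cosh^2\beta=ab,\qquad\gamma=a-1/b .$$
The main choice is $a_\sigma=(b+1)/(2b)$. For this value,
$$2\beta=\alpha,\qquad1-2\gamma=1/b,\qquad\cosh\beta\le2\iff\sigma^2\ge1/6. \tag{1}$$

**Lemma 4.** *There is an $A\sqrt\ell$-Lipschitz function $w_0\ge0$, supported in $\{|z|\le A\sqrt\ell\}$, such that*
$$w_0(x,0)\ge\ell-\gamma x^2/2\quad(x\in\mathbb R),\qquad J_{x^2/(2b)}(w_0)=\frac{\ell^2}{2\beta}.$$

The function $w_0$ suits a Gaussian mixing distribution. The key step is that a change of variable adapts it to any other, at no cost to first order.

**Lemma 5.** *Let $a=a_\sigma$ and $\sigma^2\ge1/6$, and suppose that the interior of $\mathbb D$ contains the support of $w_0$. Let $u\in C^2[-R,R]$ satisfy $|u'|\le A_0R$ and $u(x)<-\gamma x^2$. Put*
$$X(x)=\sqrt{-u(x)/\gamma},\qquad w(x,t)=w_0(X(x),t),$$
*and set $w=0$ for $|x|>R$. Then $w$ is $O(R)$-Lipschitz, its support lies in that of $w_0$, and*
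$$w(x,0)\ge\ell+\frac{u(x)}2,\qquad J_{u+x^2/2}(w)\le\frac{\ell^2}\alpha+A\sqrt\ell\,|u(0)|^{3/2}.$$

We can now bound the entropy from above. Take $R$ to be a large constant times $\sqrt\ell$, so that the interior of $\mathbb D$ contains the support of $w_0$ and every $f$ in the class has mass at most $\epsilon^2$ outside $[-R,R]$. Then, within the class,
$$h^2(f,f')\le\int_{-R}^R\frac{(f-f')^2}f+2\epsilon^2. \tag{2}$$

Suppose that $\sigma^2\ge1/6$ and $a=a_\sigma$. On $[-R,R]$, the function $\ln f$ is $O(R)$-Lipschitz and bounded by $O(R^2)$. Sort the densities according to the integer parts of $\ln f$ on a grid of mesh $1/R$. This gives $\exp O(R^2\ln R)$ cells, and two densities of one cell have a bounded ratio on $[-R,R]$.

In a given cell, choose a member $\phi F_*$ and put
$$\psi=\ln F_*-A_1\ln R,\qquad u=\psi-x^2/2 .$$
By Lemma 2 and (1), a large enough constant $A_1$ ensures that $u<-\gamma x^2$. Also $|u(0)|=O(\ln R)$.

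Apply Lemma 3 to the functions $f/\phi$ of the cell, with $w$ from Lemma 5. We obtain $\exp(\ell^2/\alpha+o(\ell^2))$ centers $f'$ such that each $f$ in the cell satisfies, for one of them,
$$|f-f'|\le e^{u-w(\cdot,0)}\le\epsilon e^{u/2}\le A\epsilon\sqrt f\quad\text{on }[-R,R].$$
By (2), $h(f,f')\le A\sqrt R\,\epsilon$. The factor $A\sqrt R$ changes $\ell$ by $O(\ln\ell)$ only, so $\mathcal H_\epsilon\le(1+o(1))\ell^2/\alpha$.

Suppose next that $\sigma^2<1/6$. Take $a=1/2$, so that $\cosh2\beta=\sigma^{-2}$. Apply Lemma 3 to the whole class, with $\psi=x^2/(2b)$ and $w=w_0$. The centers satisfy $|f-f'|\le\epsilon e^{x^2/4}\phi$ on $[-R,R]$. Since $f\ge e^{-AR}\phi$ there, (2) gives $h(f,f')\le\epsilon e^{O(\sqrt\ell)}$. This proves the stated upper bound.

We turn to the lower bounds. Let $\operatorname{sc}(y)=\frac2\pi\sqrt{(1-y^2)_+}$ be the semicircle density.

**Lemma 6.** *Let $\sigma>0$ and $c=\cosh(\alpha/2)$. Let $V\ge0$ be compactly supported and $\kappa$-Lipschitz, with $V(0)=0$. Then, with $A$ independent of $V$,*
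$$\liminf_{\epsilon\to0}\frac{\mathcal H_\epsilon(\Lambda_{C,\sigma})}{\ell^2}\ge\frac1\alpha+\frac4{\alpha^2}\left(\int V(y)\Big[\frac c2\operatorname{sc}(cy)-\operatorname{sc}(y)\Big]dy-A\kappa^2\right).$$

The choice $V=0$ gives the bound $1/\alpha$ for every $\sigma$. If $\sigma^2<1/6$, then $c>2$, so the bracket is positive on some interval $(0,y_0)$. Take for $V$ a small multiple of a bump supported in that interval. The linear term then exceeds the quadratic one, and the inequality is strict. This proves Proposition 1. ∎

### C. What about bounded mixing distributions?

For bounded classes, the natural coordinates decrease factorially. The choice of the weight no longer affects the leading term, and every dimension can be treated.

**Theorem 2.** *For every compact $K\subset\mathbb R^d$ with nonempty interior,*
$$\mathcal H_\epsilon(\Lambda_K)\sim\frac{2^d\,\ell^{d+1}}{(d+1)!\,(\ln\ell)^d},\qquad R_n(\Lambda_K)\sim\frac{(\ln n)^{d+1}}{2\,(d+1)!\,(\ln\ln n)^d}.$$

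The first assertion is proved in Appendix B. The second follows from it by Lemma 1.

The coder does not need to know the class. In a given dimension, list the classes with integer $C$ and rational $\sigma^2$, and those for which $K$ is a centered ball of integer radius. Mix nearly optimal codes for these classes with weights $2^{-j}$. The constant $\alpha$ is continuous in $\sigma$, and the constant of Theorem 2 does not depend on $K$. Hence this one code is asymptotically minimax on every class covered by Theorem 1(1) or Theorem 2.

## III. Reweighted projection estimator

An equivalent of $R_n$ does not by itself yield an equivalent of the risk at a given sample size. For bounded classes, however, the truncation used for the entropy also gives an efficient estimator. Put
$$d_n=\frac1{d!}\Big(\frac{\ln n}{\ln\ln n}\Big)^d .$$

**Theorem 3.** *For every compact $K\subset\mathbb R^d$ with nonempty interior,*
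$$r_n^D(\Lambda_K)\sim\frac{d_n}{2n},\qquad r_n^h(\Lambda_K)\sim\frac{d_n}{4n}.$$
*For $0<\eta<1$, the estimator below attains both values within a factor $(1+\eta)^d/(1-\eta)+o(1)$.*

Thus $\Lambda_K$ is as hard to estimate as a regular parametric model of dimension $d_n$. The proof is in Appendix C. We leave the corresponding constant for sub-Gaussian classes open.

Let $m=\lceil(1+\eta)\ln n/\ln\ln n\rceil$. Split the sample into parts of sizes $n_1=\lceil\eta n\rceil$ and $n_2=n-n_1$. Let $(e_j)_{j\in\mathbb N^d}$ be the orthonormal Hermite basis of $L^2(\phi)$.

1. Let $\hat e_j$ be the mean of $e_j$ over the first part. Project $\sum_{|j|\le m}\hat e_je_j$ onto $\{f/\phi:f\in\Lambda_K\}$ in $L^2(\phi)$. Call the result $F_1=f_1/\phi$.
2. Choose an orthonormal basis $(s_j)$ of $\{P/F_1:\deg P\le m\}$ in $L^2(f_1)$, where $P$ ranges over polynomials.
3. Let $\hat s_j$ be the mean of $s_j$ over the second part. Project $\sum_j\hat s_js_j$ onto $\{f/f_1:f\in\Lambda_K\}$ in $L^2(f_1)$. Call the result $\hat f/f_1$.

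Both projections are onto compact convex sets. They are therefore well defined, and they do not increase the distance to the truth.

## Appendix A. Metric entropy of sub-Gaussian classes

We twice use a standard consequence of Lagrange interpolation. Let $\varphi_1,\dots,\varphi_N$ be functions for which $|\det[\varphi_j(z_i)]|$ attains a positive maximum $\delta$, and let $B=\{\xi:\sup|\sum_j\xi_j\varphi_j|\le1\}$. Then
$$\operatorname{vol}B\ge\frac{(2/N)^N}\delta\ \ \text{over }\mathbb R,\qquad\frac{(\pi/N^2)^N}{\delta^2}\le\operatorname{vol}B\le\frac{\pi^N}{\delta^2}\ \ \text{over }\mathbb C. \tag{3}$$
Indeed, at maximizing points $z_i$ the Lagrange basis functions are bounded by 1. The set $\{\xi:\max_i|\sum_j\xi_j\varphi_j(z_i)|\le1\}$ therefore lies between $B$ and $NB$.

### A. Proof of Lemma 2

The lower bound is Jensen's inequality. For $x\ge0$,
$$\phi(x-\theta)\le\phi(x)+\int_0^x(x-r)\phi(x-r)\mathbf 1_{|\theta|>r}\,dr .$$
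Integrating against $G$ gives $f_G(x)\le\phi(x)+Cx\,e^{-x^2/(2+2\sigma^2)}$. This is the upper bound, and negative $x$ are symmetric.

The function $\psi=\ln F_G$ is convex and is $O(R^2)$ on $[-2R,2R]$, so $\psi'=O(R)$ on $[-R,R]$. Finally, $\psi''(x)$ is the posterior variance of $\theta$ given $x$. By Jensen's inequality,
$$\psi''(x)\le2\ln\mathbb E[e^{\theta^2/2}\mid x]=2\ln\frac{\int e^{x\theta}dG}{F_G(x)}\le A(1+x^2).\qquad∎$$

### B. Proof of Lemma 3

View $\psi$ as a function of $z$ through $x$. It suffices to bound the size $M$ of a subset of $\mathcal E$ in which any two elements satisfy $\sup_{[-R,R]}|F-F'|e^{w-\psi}>1$. A maximal such subset can then serve as $\mathcal E_0$.

*Truncation.* Let $N=\lceil A_2R^3\rceil$, with $A_2$ large. Replace each $F$ by its Taylor polynomial of degree less than $N$. On $\mathbb D$, the error is at most $2^{1-N}e^{A_0R^2}\le\frac14e^{\psi-w}$.

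*Volumes.* For a continuous function $Q$ on $\mathbb D$, let $B_Q$ be the set of complex polynomials of degree less than $N$ with $|p|\le e^Q$ on $\mathbb D$. Put
$$\delta(Q)=\max_{z_1,\dots,z_N\in\mathbb D}\ \prod_{i<j}|z_i-z_j|\prod_ie^{-Q(z_i)} .$$
Form the $M^2$ polynomials $p+iq$, where $p$ and $q$ range over the truncations. They lie in $4R^{A_0}B_\psi$. Since $p$ and $q$ are real on $\mathbb R$, the translates of $\frac14B_{\psi-w}$ by these polynomials are disjoint. Also $B_{\psi-w}\subset B_\psi$. Comparing volumes by means of (3), we get
$$\ln M\le\ln\delta(\psi-w)-\ln\delta(\psi)+O(N\ln N). \tag{4}$$

*A potential.* Write $\psi(R\cos\vartheta)=\sum_kc_ke^{ik\vartheta}$. The first two derivatives of this function are $O(R^2)$ and $O(R^4)$. Splitting at $|k|=R^2$ and using the Cauchy–Schwarz inequality and Parseval's identity, we find $\sum|kc_k|=O(R^3)$.

Define $\Psi=\psi$ on $\mathbb D$, and
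$$\Psi(re^{i\vartheta})=\sum_kc_k(R/r)^{|k|}e^{ik\vartheta}+N\ln(r/R)\qquad(r\ge R).$$
The function $\Psi$ is $O(R^2)$-Lipschitz. For $A_2$ large, its radial derivative jumps upward across the circle. Hence $\mu=\Delta\Psi/(2\pi)$ is a positive measure on $\mathbb D$ of mass $N$, with density $\psi''/(2\pi)$ in the interior.

For a measure $\tau$, write $U^\tau(z)=\int\ln|z-z'|\,d\tau(z')$ and $I(\tau)=\int U^\tau d\tau$. By Liouville's theorem, $\Psi-U^\mu$ is constant. Put $\mathcal I=\frac12I(\mu)-\int\Psi\,d\mu$.

*The two determinants.* Draw the $z_i$ independently from $\mu/N$ and average. Since $I(\mu)\le N^2\ln(2R)$, this gives
$$\ln\delta(\psi)\ge\frac{N-1}{2N}I(\mu)-\int\Psi\,d\mu\ge\mathcal I-\frac N2\ln(2R). \tag{5}$$

Now let $z_1,\dots,z_N$ attain $\delta(\psi-w)$. Let $\nu$ be the sum of the uniform probability measures on the circles of radius $R^{-2}$ around these points, and let $\tau=\nu-\mu$. By subharmonicity of the logarithm and the Lipschitz bounds,
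$$\begin{aligned}\ln\delta(\psi-w)&\le\tfrac12I(\nu)-\int(\Psi-w)\,d\nu+O(N\ln R)\\&=\mathcal I+\int w\,d\mu+\tfrac12I(\tau)+\int w\,d\tau+O(N\ln R).\end{aligned}$$
The measure $\tau$ has compact support, finite energy and mass zero. Green's formula therefore gives
$$\tfrac12I(\tau)+\int w\,d\tau=-\frac1{4\pi}\iint|\nabla U^\tau|^2-\frac1{2\pi}\iint\nabla w\cdot\nabla U^\tau\le\frac1{4\pi}\iint|\nabla w|^2 .$$
Thus $\ln\delta(\psi-w)\le\mathcal I+J_\psi(w)+O(N\ln R)$. Together with (4) and (5), this proves the lemma. ∎

### C. Proof of Lemma 4

Put $S^2=2\ell/(a\beta\tanh\beta)$. Use elliptic coordinates $z=S\cosh(s+i\vartheta)$, $s\ge0$, and let $\mathcal O$ be the ellipse $\{s\le\beta\}$. Define $w_0=x^2/(2b)-P$ on $\mathcal O$ and $w_0=0$ elsewhere, where
$$P=\frac{aS^2}{4\cosh\beta}\Big[2s\sinh\beta+\cosh(2s-\beta)\cos2\vartheta+\cosh\beta\Big]-\ell .$$
Substitution shows that $w_0=0$ when $s=\beta$, and that $w_0=\ell-\gamma x^2/2$ on the segment $[-S,S]$.

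Off this segment $P$ is harmonic, with $P_x-iP_t=\frac{aS}{\cosh\beta}\cosh(s+i\vartheta-\beta)$. Hence, on $\mathcal O$,
$$\partial_xw_0=-\gamma x\,m,\qquad\partial_tw_0=-\frac{aS}{\cosh\beta}\sinh(\beta-s)\sin\vartheta, \tag{6}$$
where
$$m=\frac{\sinh(\beta-s)}{\sinh\beta\cosh s}\in[0,1].$$
We set $m=0$ outside $\mathcal O$. The gradient is $O(S)$ and vanishes on $\partial\mathcal O$. The first formula in (6) shows that $w_0\ge0$ and that $w_0(x,0)\ge\ell-\gamma x^2/2$ for all $x$.

By (6), in the sense of distributions,
$$\Delta w_0=\frac1b\mathbf 1_{\mathcal O}-\rho(x)\,\delta_0(t),\qquad\rho(x)=2a\tanh\beta\,\sqrt{(S^2-x^2)_+}. \tag{7}$$
Both terms have mass $2\pi\ell/\beta$. After normalization, their second moments in $x$ are $S^2\cosh^2\beta/4$ and $S^2/4$. Since $\gamma=\sinh^2\beta/b$,
$$\frac1b\iint w_0=\frac1b\iint\frac{x^2}2\,\Delta w_0=\frac{2\pi\ell}\beta\cdot\frac{\gamma S^2}8,\qquad\int\rho\,w_0(x,0)\,dx=\frac{2\pi\ell}\beta\Big(\ell-\frac{\gamma S^2}8\Big).$$
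Finally, $\iint|\nabla w_0|^2=-\iint w_0\,\Delta w_0$. So $2\pi J_{x^2/(2b)}(w_0)$ is half the sum of these two quantities, namely $\pi\ell^2/\beta$. ∎

### D. Proof of Lemma 5

Since $X(x)\ge|x|$, the support of $w$ lies in $\mathcal O$. Lemma 4 gives $w(x,0)\ge\ell+u/2$. By (6), $\partial_xw=\frac12m(X,t)\,u'$, which gives the Lipschitz bound.

Integrate the term $wu''$ by parts and use $u'=-2\gamma XX'$. This yields
$$2\pi J_{u+x^2/2}(w)=\int_{-R}^R\big[\Phi(X)-\Gamma(X)X'^2\big]dx,$$
where
$$\Phi(x)=\int\Big(\tfrac12(\partial_tw_0)^2+w_0\Big)dt,\qquad\Gamma(x)=\gamma^2x^2\int\Big(2m-\tfrac12m^2\Big)dt\ \ge0 .$$
As $X'^2\ge2\operatorname{sgn}(x)X'-1$, we obtain
$$2\pi J_{u+x^2/2}(w)\le\int_{-R}^R(\Phi+\Gamma)(X(x))\,dx-4\int_{X(0)}^\infty\Gamma. \tag{8}$$

The same computation applies to $u=-\gamma x^2$. In that case $X=|x|$, equality holds in (8), and by (1) and Lemma 4 the common value is $2\pi\ell^2/\alpha$. Moreover,
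$$\int_0^{X(0)}\Gamma\le ASX(0)^3\le A\sqrt\ell\,|u(0)|^{3/2}.$$
Since $X(x)\ge|x|$, it only remains to show that the continuous function $\Phi+\Gamma$ is non-increasing on $[0,\infty)$.

Let $W(x)=\int w_0\,dt$. Let $t_0(x)=\tanh\beta\sqrt{(S^2\cosh^2\beta-x^2)_+}$ be the half-height of $\mathcal O$. Equation (7) gives $W''=2t_0/b-\rho$, and (6) gives
$$\Phi+\Gamma=\int\Big(\tfrac12(\partial_tw_0)^2+w_0-\tfrac12(\partial_xw_0)^2\Big)dt-2\gamma xW' .$$
Differentiate the integral at $x>0$, $x\ne S$, and integrate by parts in $t$ on each side of the axis. The terms on $\partial\mathcal O$ vanish. By (7) and (1), the derivative of the integral is
$$\rho\,\partial_xw_0(x,0)+(1-1/b)W'=-\gamma x\rho+2\gamma W' .$$
Consequently,
$$(\Phi+\Gamma)'=-\gamma x(\rho+2W'')=-\gamma x\,(4t_0/b-\rho).$$

With $c=\cosh\beta$, the inequality $4t_0/b\ge\rho$ reads
$$4(c^2S^2-x^2)\ge c^4(S^2-x^2)\qquad(0\le x\le S).$$
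Both sides are affine in $x^2$. The inequality is true at $x=S$, and it is true at $x=0$ because $c\le2$. ∎

### E. Proof of Lemma 6

Take $a=a_\sigma$, so that $c=\cosh\beta$. Put
$$g(\theta)=e^{-\theta^2/(2\sigma^2)},\quad\omega(x)=e^{-x^2/(2+2\sigma^2)},\quad\lambda=\sqrt{b\tanh\beta},\quad\lambda'=\sqrt{a\tanh\beta}.$$
Let $\chi_j$ be the orthonormal Hermite functions. As in [7]–[9], we perturb a Gaussian mixing distribution along these functions. Mehler's formula gives
$$\frac{\phi(x-\theta)g(\theta)}{\sqrt{\omega(x)}}=\frac{e^{-ax^2/2+x\theta-b\theta^2/2}}{\sqrt{2\pi}}=c_0\sum_{j\ge0}e^{-\beta j}\chi_j(\lambda'x)\chi_j(\lambda\theta) \tag{9}$$
for some constant $c_0>0$.

*A family of mixtures.* Let $k=\lfloor\ell/\beta\rfloor$ and $v(\theta)=kV(\lambda\theta/\sqrt{2k})$. For $\xi\in\mathbb R^k$, let $p_\xi(\theta)=\sum_{j<k}\xi_j\chi_j(\lambda\theta)$, and put $B=\{\xi:|p_\xi|\le e^{-v}\}$.

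For $\xi\in B$, the function $g\,(e^{-v}+p_\xi)/(2\sigma\sqrt{2\pi})$ is nonnegative and at most the $N(0,\sigma^2)$ density. Let $\pi_\xi$ be its mass, and add the atom $(1-\pi_\xi)\delta_0$. The resulting mixture $f_\xi$ belongs to $\Lambda_{C,\sigma}$.

The function $v$ has Lipschitz constant $L=\kappa\lambda\sqrt{k/2}$ and vanishes at 0. For a standard Gaussian variable $Z$, we therefore have
$$\phi*(ge^{-v})(x)\le\omega(x)\,\mathbb E\,e^{-v(x/b+Z/\sqrt b)}\le2\,\omega(x)\,e^{-v(x/b)+L^2/(2b)},$$
$$\phi(x)\le\omega(x)\,e^{-x^2/(2b)}\le\omega(x)\,e^{-v(x/b)+L^2/(2b)} .$$
Thus $f_\xi\le A\,\omega\,e^{-v(x/b)+A\kappa^2k}$, and this bound holds for any weight in $[0,1]$ given to the atom.

Suppose that $|\pi_\xi-\pi_{\xi'}|\le\epsilon^2$. Equalizing the two atoms moves one density by at most $\epsilon$ in Hellinger distance. Use $h^2(f,f')\ge\frac14\int(f-f')^2/\max(f,f')$, together with (9) and $\lambda/(b\lambda')=1/c$. We get
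$$h(f_\xi,f_{\xi'})\ge A^{-1}e^{-A\kappa^2k}\|\xi-\xi'\|_*-\epsilon, \tag{10}$$
where
$$\|\xi\|_*^2=\int\Big(\sum_{j<k}e^{-\beta j}\xi_j\chi_j(y)\Big)^2e^{kV(y/(c\sqrt{2k}))}\,dy .$$

*The volume of $B$.* Let $\mathcal V(y)=|\det[\chi_j(y_i)]|$ for $y_1<\dots<y_k$. Up to an additive constant,
$$\ln\mathcal V(y)=\sum_{i<j}\ln(y_j-y_i)-\tfrac12|y|^2 .$$
This function is 1-strongly concave. Its maximizer $y^*$ is the vector of zeros of the $k$th Hermite polynomial [19]. These zeros are $O(\sqrt k)$, and the empirical distribution of the $y_i^*/\sqrt{2k}$ tends to the semicircle law [18].

The map $y\mapsto\sum_ikV(y_i/\sqrt{2k})$ is $\kappa k/\sqrt2$-Lipschitz. By strong concavity, adding it to $\ln\mathcal V$ gives a function whose maximum exceeds its value at $y^*$ by at most $\kappa^2k^2/4$. Hence (3) yields
$$\ln\operatorname{vol}B\ge-\ln\mathcal V(y^*)-k^2\int V\operatorname{sc}-\frac{\kappa^2k^2}4-o(k^2). \tag{11}$$

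*The volume of the small balls.* By Andréief's identity, the determinant of the quadratic form $\|\cdot\|_*^2$ equals
$$e^{-\beta k(k-1)}\int_{y_1<\dots<y_k}\mathcal V(y)^2\prod_ie^{kV(y_i/(c\sqrt{2k}))}\,dy .$$
Restrict the integral to $y=y^*+s$ with $0\le s_1\le\dots\le s_k\le1/k$. This set has volume $k^{-k}/k!$. On it the Vandermonde factor is at least its value at $y^*$, and the other factors change by $e^{O(\sqrt k)}$. Therefore
$$\ln\operatorname{vol}\{\|\xi\|_*\le1\}\le\frac{\beta k^2}2-\ln\mathcal V(y^*)-\frac{k^2}2\int V(y/c)\operatorname{sc}(y)\,dy+o(k^2). \tag{12}$$

*Conclusion.* Choose a maximal subset of $B$ whose $\|\cdot\|_*$-distances exceed $3Ae^{A\kappa^2k}\epsilon$, with $A$ as in (10). Its size is at least the ratio of $\operatorname{vol}B$ to the volume of a ball of that radius. For a fraction at least $\epsilon^2/2$ of its points, the masses $\pi_\xi$ lie in one interval of length $\epsilon^2$. By (10), the corresponding mixtures are more than $2\epsilon$ apart. The terms $\ln\mathcal V(y^*)$ in (11) and (12) cancel, which leaves
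$$\mathcal H_\epsilon\ge k\ell-\frac{\beta k^2}2+k^2\Big(\int V(y)\Big[\frac c2\operatorname{sc}(cy)-\operatorname{sc}(y)\Big]dy-A\kappa^2\Big)-o(k^2).$$
Since $k\sim2\ell/\alpha$, the lemma follows. ∎

## Appendix B. Metric entropy of bounded classes

By translation, we may assume that $K$ contains a cube centered at 0. Let $|\theta|\le M$ on $K$, and let $\|\cdot\|_p$ denote the norm of $L^p(\phi)$.

### A. Two lemmas

Again let $F_G=f_G/\phi$. Since $|\ln F_G(y)|\le M|y|+M^2/2$, each norm $\|F_G\|_p$ and $\|1/F_G\|_p$ with $p<\infty$ is bounded uniformly in $G$. In particular, $\Lambda_K$ is dominated by an integrable function.

The coefficient of $e_j$ in $F_G$ is $\int\theta^jdG/\sqrt{j!}$. The component $F_G^{(i)}$ of total degree $i$ therefore satisfies
$$\|F_G^{(i)}\|_2\le M^i/\sqrt{i!}. \tag{13}$$
We also use hypercontractivity [20]: for a polynomial $P$ of degree at most $i$ and $p\ge2$,
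$$\|P\|_p\le(p-1)^{i/2}\|P\|_2. \tag{14}$$

The first lemma is in the spirit of the comparisons in [10], [11].

**Lemma 7.** *Let $0<\eta<1$. If $\Delta=F_G-F_{G'}$ with $f_G,f_{G'}\in\Lambda_K$, then $\|\Delta\|_4\le A_\eta\|\Delta\|_2^{1-\eta}$.*

*Proof.* By (13) and (14), $\|\Delta^{(i)}\|_4\le3^{i/2}\|\Delta\|_2^{1-\eta}(2M^i/\sqrt{i!})^\eta$. Sum over $i$. ∎

Let $G_0$ be uniform on the cube, and let $f_0=f_{G_0}$. Let $V_i$ be the space of polynomials $q$ of degree at most $i$ with $\int q\,dG_0=0$, equipped with the norm $\|q\|$ of $L^2(G_0)$. Put
$$Tq=\phi*(qG_0)/f_0 .$$
This is the conditional expectation of $q(\theta)$ given $Y$ when $\theta\sim G_0$. If $|q|\le1$ on the cube, then $|Tq|\le1$ and $f_0(1+Tq)\in\Lambda_K$.

**Lemma 8.** *For $i\ge1$ and $q\in V_i$, we have $|q|\le A^i\|q\|$ on the cube, and*
$$\|Tq\|_{L^2(f_0)}\ge A^{-i}i^{-i/2}\|q\| .$$

*Proof.* Write $q=\sum_jq_j\theta^j$. Expanding $q$ in Legendre polynomials shows that $\sum|q_j|\le A^i\|q\|$, which gives the first claim. Next, $\mathbb E[\sqrt{j!}\,e_j(Y)\mid\theta]=\theta^j$, so
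$$\|q\|^2=\sum_jq_j\sqrt{j!}\int e_j\,(Tq)\,f_0 .$$
For $|j|\le i$, we have $j!\le i^i$ and $\int e_j^2f_0\le A\|e_j\|_4^2\le A3^i$. The Cauchy–Schwarz inequality concludes. ∎

### B. Proof of Theorem 2

Let $m$ be the least integer such that $\sum_{i>m}M^{2i}/i!\le\epsilon^2$, and let $N=\binom{m+d}d$. Then $m\sim2\ell/\ln\ell$ and $N\sim m^d/d!$. Uniformly for $1\le i\le m$, both $\frac12\ln i!$ and $\frac i2\ln i$ equal $\ell i/m+o(\ell)$. Moreover,
$$\sum_{|j|\le m}\ell\Big(1-\frac{|j|}m\Big)=\frac{\ell N}{d+1}\sim\frac{2^d\ell^{d+1}}{(d+1)!(\ln\ell)^d}. \tag{15}$$

*Upper bound.* Round the Hermite coefficients of degree at most $m$ to a grid of mesh $\epsilon/\sqrt N$. By (13), the coefficient of $e_j$ takes at most $\exp(\ell(1-|j|/m)+o(\ell))$ rounded values. Each cell has diameter at most $3\epsilon$ for $\|\cdot\|_2$. By Lemma 7,
$$h^2(f_G,f_{G'})\le\int\frac{\Delta^2}{F_G}\,\phi\le A\|\Delta\|_4^2\le A_\eta\|\Delta\|_2^{2-2\eta}.$$
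Use (15) and let $\eta\to0$.

*Lower bound.* Consider the densities $f_0(1+Tq)$ with $q\in V_m$ and $\|q\|\le A^{-m}$. They belong to $\Lambda_K$ and are at most $2f_0$. Their squared Hellinger distances are therefore at least $\frac18\|T(q-q')\|^2_{L^2(f_0)}$.

By Lemma 8 and the min-max principle, $T$ restricted to $V_m$ has at least $\dim V_i$ singular values no smaller than $A^{-i}i^{-i/2}$, for each $i\le m$. Comparing the volumes of the two ellipsoids gives
$$\mathcal H_\epsilon\ge\sum_{1\le|j|\le m}\ln\frac{A^{-2m}|j|^{-|j|/2}}{2\sqrt8\,\epsilon}=\frac{\ell N}{d+1}-o(\ell N).\qquad∎$$

## Appendix C. Proof of Theorem 3

We keep the notation of Appendix B. Note that $A^m=n^{o(1)}$ whenever $m=O(\ln n/\ln\ln n)$.

### A. Risk of the estimator

Let $m$ be as in Section III, and let $N=\binom{m+d}d\sim(1+\eta)^dd_n$. Write $F=f/\phi$ for the truth. All bounds below are uniform in $f$. By (13) and (14),
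$$\Big\|\sum_{i>m}F^{(i)}\Big\|_4^2\le n^{-1-\eta+o(1)}. \tag{16}$$

For $k$ iid copies of a random vector $\zeta$, the error of the empirical mean has fourth moment at most $Ak^{-2}\mathbb E|\zeta|^4$. Together with (14) and (16), this gives
$$\mathbb E\|F_1-F\|_2^4\le n^{-2+o(1)}. \tag{17}$$

Now condition on $F_1$, and write $s_j=P_j/F_1$. We have $\int P_j^2\phi/F_1=1$, so the Cauchy–Schwarz inequality gives $\|P_j\|_2^2\le A\|P_j\|_4$. By (14), it follows that $\|P_j\|_8\le n^{o(1)}$. Hölder's inequality then yields
$$\int s_j^2f=1+\int\frac{P_j^2(F-F_1)}{F_1^2}\,\phi\le1+n^{o(1)}\|F-F_1\|_2,\qquad\int s_j^4f\le n^{o(1)} .$$

The mean of $\hat s_j$ is the coefficient of $s_j$ in $f/f_1$. By (16), the squared distance in $L^2(f_1)$ from $f/f_1$ to the span of the $s_j$ is at most $n^{-1-\eta+o(1)}$. Hence $Z=\int(\hat f-f)^2/f_1$ satisfies
$$\mathbb EZ\le(1+o(1))\frac N{n_2},\qquad\mathbb EZ^2\le n^{-2+o(1)}. \tag{18}$$

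It remains to pass from $Z$ to the two losses. Let $I=\int(\hat f-f)^2/\min(f,\hat f)$. Pointwise bounds give $D(f;\hat f)\le I/2$ and $h^2(f,\hat f)\le I/4$. With $\hat F=\hat f/\phi$ and $\Delta=\hat F-F$,
$$\frac1{\min(F,\hat F)}\le\frac1{F_1}+\frac{|F_1-F|+|\Delta|}{F_1\min(F,\hat F)} .$$
By Hölder's inequality,
$$I\le Z+A\|\Delta\|_4^3+A\|F_1-F\|_4^3 .$$

Apply Lemma 7 with exponent $9/10$. Together with (17), it gives $\mathbb E\|F_1-F\|_4^3\le n^{-27/20+o(1)}$. Combined with the Cauchy–Schwarz bound $\|\Delta\|_2^2\le A\sqrt Z\,\|\Delta\|_4$, it also gives $\|\Delta\|_4\le AZ^{9/22}$. So $\mathbb E\|\Delta\|_4^3\le n^{-27/22+o(1)}$ by (18).

Both error terms are $o(1/n)$. Therefore $\mathbb EI\le(1+o(1))N/n_2$, which is the claimed upper bound.

### B. Lower bounds

Now take $m=\lfloor(1-\eta)\ln n/\ln\ln n\rfloor$ and $N=\dim V_m\sim(1-\eta)^dd_n$. Choose $q_1,\dots,q_N\in V_m$ so that the $Tq_j$ are orthonormal in $L^2(f_0)$. By Lemma 8, $|q_j|\le n^{(1-\eta)/2+o(1)}$ on the cube.

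Let $\delta=n^{-1/2+\eta/4}$. For $\xi\in[-\delta,\delta]^N$, put
$$f_\xi=f_0\Big(1+\sum_j\xi_jTq_j\Big).$$
For large $n$ these densities lie in $\Lambda_K$, and $|f_\xi/f_0-1|\le\iota_n$ for a sequence $\iota_n\to0$. The Fisher information of one observation about $\xi_j$ is thus at most $1/(1-\iota_n)$.

Give the $\xi_j$ independent priors with density $\delta^{-1}\cos^2(\pi\xi_j/(2\delta))$. The van Trees inequality [21] bounds the Bayes risk of each coordinate below by the inverse of the sum of the informations of the sample and of the prior. For every estimator $\hat\xi$, it gives
$$\mathbb E|\hat\xi-\xi|^2\ge\frac N{n/(1-\iota_n)+\pi^2/\delta^2}\sim\frac Nn. \tag{19}$$

For the Kullback–Leibler loss, the Bayes estimator is $f_{\hat\xi}$, where $\hat\xi$ is the posterior mean. Its loss satisfies
$$D(f_\xi;f_{\hat\xi})\ge\frac{|\hat\xi-\xi|^2}{2(1+\iota_n)} .$$

For the Hellinger loss, clip an arbitrary estimator $\hat f$ between $(1-\iota_n)f_0$ and $(1+\iota_n)f_0$. This does not increase $h(\hat f,f_\xi)$. Put $\hat\xi_j=\int(\hat f-f_0)\,Tq_j$. By Bessel's inequality,
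$$h^2(\hat f,f_\xi)\ge\frac1{4(1+\iota_n)}\int\frac{(\hat f-f_\xi)^2}{f_0}\ge\frac{|\hat\xi-\xi|^2}{4(1+\iota_n)} .$$

Combine these two bounds with (19). Letting $\eta\to0$, here and in the upper bound, completes the proof. ∎
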